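# Finite linearization of forms by induction on the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every form of degree $d$ is the $d$-th power of a matrix of linear forms. The known proofs adjoin roots of unity, use them to cancel the mixed terms in a twisted tensor product, and descend to the ground ring. We give a short proof, valid over every commutative ring, that needs none of these steps. It uses only division by a linear polynomial and one cyclic matrix.

## 1. The theorem and its known proofs

All rings have an identity.

**Theorem 1 (finite linearization).** *Let $k$ be a commutative ring and let $f\in k[x_1,\dots,x_n]$ be homogeneous of degree $d\ge1$. There exist $m\ge 1$ and $A_1,\dots,A_n\in M_m(k)$ such that*
$$(x_1A_1+\dots+x_nA_n)^d=f\cdot I_m .$$

Equivalently, Roby's Clifford algebra $C_f$ [Ro] has a representation in a matrix algebra $M_m(k)$. This is the leading result of Chapman's thesis [Ch, Chapter 1, §2], obtained there with Krashen and Lieblich. The thesis proves it for an infinite field in two cases: when the characteristic is prime to $d$, and when $d$ is prime and equal to the characteristic.

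### Previous work

Childs [C] and Van den Bergh [V] proved special cases. The general result predates the thesis. It is due to Backelin and Herzog [BH] (see also [BHS]), and Herzog, Ulrich and Backelin [HUB] treat arbitrary commutative rings. It is usually phrased there as a factorization of $f\cdot I$ into $d$ linear matrices, which is equivalent. A construction also appears in [FR]. Later treatments include Hochster [Ho], Bläser, Eisenbud and Schreyer [BES], and Sheng and Tribone [ST].

The simplest proof I know of linearizes each monomial by a weighted cyclic shift. It then adds the monomials together in three steps.

1. Extend scalars to obtain a root $\zeta$ of the $d$-th cyclotomic polynomial.
2. Form a twisted tensor product in which two given linearizations satisfy $VU=\zeta UV$. Prove that $(U+V)^d=U^d+V^d$, using the $q$-binomial theorem and the vanishing of the Gaussian coefficients at $\zeta$.
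3. Descend to $k$ by replacing the new scalars with matrices.

The thesis follows this plan, with the Frobenius identity in step 2 when $d$ is the characteristic. In the variant of [BES, Proposition 2.2], also used in [ST, §3], the mixed terms cancel because the middle coefficients of $\prod_i(t-\zeta^i)$ vanish.

### What is new

The contribution of this note is the proof; I claim no novelty for the existence statements. Instead of finding one root of $t^d-f$, we split *every* monic homogeneous polynomial into commuting linear factors. This stronger statement can be proved by induction on $d$, and the induction makes all three steps above unnecessary.

The ingredients are classical. Adjoining a root and dividing by it is Kronecker's construction of a splitting field; see [Sz] for a version with matrices. That construction uses the companion matrix, whose entries are not linear forms. We use a cyclic bidiagonal matrix instead. Matrices of this shape, weighted by roots of unity, already occur in [HUB] and [ST]. Here the diagonal holds the roots of the previous polynomial in the induction.

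## 2. The proof

Let $R$ be a commutative ring and $L\subseteq R$ an additive subgroup. Write $L^j$ for the set of finite sums of products of $j$ elements of $L$, and $M_m(L)$ for the set of $m\times m$ matrices with entries in $L$. Call a polynomial
$$P(t)=t^d+c_1t^{d-1}+\dots+c_d\in R[t],\qquad d\ge 1,$$
*admissible* if $c_j\in L^j$ for all $j$. Say that $P$ *splits* if there exist $m\ge1$ and commuting matrices $X_1,\dots,X_d\in M_m(L)$ with
$$P(t)I=(tI-X_1)\cdots(tI-X_d).\tag{1}$$

**Theorem 2.** *Every admissible polynomial splits.*

**Proof of Theorem 1 from Theorem 2.** Take $R=k[x_1,\dots,x_n]$, let $L$ be the linear forms, and let $P=t^d-f$. The $X_i$ commute, so we may put $t=X_1$ in (1). This gives $X_1^d=fI$, and the entries of $X_1$ are linear forms. ∎

**Proof of Theorem 2.** First note that commuting matrices can be treated as scalars. If $X_1,\dots,X_r\in M_m(L)$ commute, put
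$$R'=R[X_1,\dots,X_r]\subseteq M_m(R),\qquad L'=R'\cap M_m(L).$$
Then $R'$ is a commutative ring containing $R$, and $L'$ contains $L$ and the $X_i$. A matrix with entries in $L'$ is a block matrix with entries in $L$. So a polynomial in $R[t]$ that splits for $(R',L')$ also splits for $(R,L)$. To *adjoin* the $X_i$ means to replace $(R,L)$ by $(R',L')$.

We use induction on $d$, for all pairs $(R,L)$ at once. For $d=1$ take $X_1=-c_1$. Now let $d\ge2$, and let $P$ denote any admissible polynomial of degree $d$.

**(a)** *If $P(X)=0$ for some $X\in M_m(L)$, then $P$ splits.*

Adjoin $X$ and divide by $t-X$:
$$P(t)=(t-X)(t^{d-1}+q_1t^{d-2}+\dots+q_{d-1}),\qquad q_j=X^j+c_1X^{j-1}+\dots+c_j\in L^j.$$
The second factor is admissible of degree $d-1$, so it splits by induction. Since $X$ is now a scalar, it commutes with the resulting matrices.

**(b)** *If $P$ splits and $a_1,\dots,a_d\in L$, then $P-a_1\cdots a_d$ splits.*

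Adjoin the matrices that split $P$, so that $P(t)=(t-b_1)\cdots(t-b_d)$ with $b_i\in L$. Let
$$C=\begin{pmatrix} b_1&a_1&&\\ &b_2&\ddots&\\ &&\ddots&a_{d-1}\\ a_d&&&b_d\end{pmatrix}\in M_d(L).$$
The standard row vectors, indexed modulo $d$, satisfy $e_i(C-b_iI)=a_ie_{i+1}$. The $d$ matrices $C-b_jI$ commute, so we may apply them to $e_i$ in the order $j=i,i+1,\dots,i+d-1$. The result is $a_1\cdots a_d\,e_i$. Hence
$$(C-b_1I)\cdots(C-b_dI)=a_1\cdots a_d\,I.\tag{2}$$
Thus $C$ is a root of the admissible polynomial $P-a_1\cdots a_d$, which splits by (a).

To finish, note that $P-c_d$ has the root $0$, so it splits by (a). The element $-c_d\in L^d$ is a finite sum of products $a_1\cdots a_d$ with $a_i\in L$. Subtracting these products one at a time takes $P-c_d$ to $P$, so $P$ splits by (b). ∎

This completes the proof of Theorem 1.

## 3. Complements

### An example

Take $f=x^3+y^3$ over $\mathbb Z$. The polynomial $t^3-x^3$ has the root $x$, with quotient
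$$t^2+xt+x^2=t(t+x)-(-x)\cdot x.$$
Step (b) in degree $2$ gives this quotient the root $xW$, where
$$W=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}.$$
Its other root is $-xI-xW=xW^2$. Step (b) in degree $3$ now gives
$$\begin{pmatrix} xI&yI&0\\ 0&xW&yI\\ yI&0&xW^2\end{pmatrix}^{3}=(x^3+y^3)\,I_6 .$$
The induction has itself produced the matrix $W$, which the usual proof obtains by adjoining a cube root of unity and descending. The identity holds in every characteristic, including $3$.

### The explicit representation in the thesis

The induction does not try to keep $m$ small. When $t^d-1$ factors over $k$, identity (2) also gives the classical size. It gives as well the refinement in [Ch], which builds a representation of $C_f$ from one for the diagonal part of $f$.

Write $x=(x_1,\dots,x_n)$. For a form $g$ of degree $d$ and a $k$-algebra $B$, a homomorphism $C_g\to B$ is the same as an element $Y=\sum x_iY_i\in B[x]$ with $Y_i\in B$ and $Y^d=g$.

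**Proposition 3.** *Let $d\ge2$, and suppose that $t^d-1=\prod_{i=1}^d(t-\zeta_i)$ with $\zeta_i\in k$, repetitions allowed. Let $f$ and $g$ be forms of degree $d$ such that $f-g$ is a sum of $r$ products of $d$ linear forms. Then every homomorphism $C_g\to B$ yields a homomorphism $C_f\to M_{d^r}(B)$.*

*Proof.* By iteration it suffices to treat $f=g+a_1\cdots a_d$. The $k[x]$-subalgebra of $B[x]$ generated by $Y$ is commutative, and over it
$$\prod_i(t-\zeta_iY)=t^d-Y^d=t^d-g.$$
With $b_i=\zeta_iY$, the matrix $C$ is linear in $x$, and (2) reads $C^d-gI=a_1\cdots a_dI$. ∎

Taking $g=0$, $Y=0$ and $B=k$ gives $m=d^r$ for a form with $r$ monomials.

Taking $g$ to be the diagonal part of $f$ recovers the representation in [Ch]. To see this, write $C=Y\otimes D+1\otimes N$, where $D=\operatorname{diag}(\zeta_i)$ and $N$ is the weighted cyclic shift.

- If $d$ is the characteristic, then $D=I$, and $C$ is the matrix used in [Ch].
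- In the other case, [Ch] fixes a primitive $d$-th root of unity $\rho$ and a $\mathbb Z/d$-grading of $B$ in which the $Y_i$ have degree $1$. The matrix unit $E_{i,i+j}$ has degree $j$. Take $\zeta_i=\rho^i$. Then $uD=\rho^{\deg u}Du$ for homogeneous $u\in M_d(k)$. So $b\otimes u\mapsto b\otimes D^{\deg b}u$ is a degree-preserving isomorphism from the twisted tensor product of $B$ and $M_d(k)$ to the ordinary one. It sends the element $Y\otimes1+1\otimes N$ of [Ch] to $C$.

### Other cases of Theorem 2

If $L$ is an ideal of $R$ and $f\in L^d$, Theorem 2 gives a matrix $X$ with entries in $L$ and $X^d=fI$. In particular, $f$ has a $d$-fold matrix factorization with entries in $L$, as in [HUB, Theorem 1.2].

If $L$ consists of the linear forms, we may take $P=t^d-f_1t^{d-1}-\dots-f_d$ for any forms $f_j$ of degree $j$. So Pappacena's Clifford algebra of a monic polynomial [P], also studied in [Ch], always has a matrix representation.
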